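# Minimal sections of $\ell_p$-balls in dimension two and codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $0<p<2$ and every $n$ we determine the two-dimensional central sections of $B_p^n$ of minimal area. This proves a conjecture of Chasapis, Nayar and Tkocz, and we add a stability estimate of optimal order. We also determine the minimal central sections of codimension two: in every dimension for the cross-polytope, and in all sufficiently large dimensions for every other $p\in(0,2)$.

## 1. Introduction

Let $B_p^n=\{x\in\mathbb R^n:\sum|x_j|^p\le1\}$. Throughout, $0<p<2$.

### Previous results

The largest $k$-dimensional central sections of $B_p^n$ are the coordinate ones [MP, Ca, Ba]. The smallest hyperplane section is orthogonal to the main diagonal, by Meyer and Pajor [MP] for $p=1$ and Koldobsky [Ko] in general.

For $2\le k\le n-2$, the only case in which, to my knowledge, the minimum has been found is $p=1$, $k=2$. Chasapis, Nayar and Tkocz [CNT, Theorem 1] showed, with a proof due to Nazarov, that it is attained at
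$$H_n=\operatorname{span}\Big\{\big(\cos\tfrac{\pi j}{n}\big)_{j=1}^n,\ \big(\sin\tfrac{\pi j}{n}\big)_{j=1}^n\Big\}.$$
They conjectured that $H_n$ is the minimiser for all $0<p<2$. They also proved stability for hyperplane sections and asked for lower-dimensional analogues [CNT, Section 8]. The recent advances [BE, MC] concern maximal sections for $p>2$, which is a different problem.

### New results

Let $\mathcal O_n$ be the orbit of $H_n$ under permutations and sign changes of coordinates. For a two-dimensional subspace (a *plane*) $H$ with orthogonal projection $\Pi_H$, put
$$d(H)=\min_{H'\in\mathcal O_n}\|\Pi_H-\Pi_{H'}\|_{\rm HS}.$$

**Theorem 1.** For every $0<p<2$ there is $c_p>0$ such that, for all $n\ge3$ and all planes $H\subset\mathbb R^n$,
$$\operatorname{vol}_2(B_p^n\cap H)\ge\big(1+c_p\,n^{-2p}\,d(H)^2\big)\operatorname{vol}_2(B_p^n\cap H_n).$$
In particular, the minimisers are exactly the planes in $\mathcal O_n$, and the minimal area is
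$$\frac n4\int_0^{2\pi}\Big(\sum_{j=1}^n\big|\cos(\alpha-\tfrac{\pi j}n)\big|^p\Big)^{-2/p}d\alpha.$$
The exponent $2$ and the order $n^{-2p}$ are both optimal.

The stability estimate is new also for $p=1$.

**Theorem 2.** For every $0<p<2$ there is $n_0(p)$, with $n_0(1)=3$, such that for all $n\ge n_0(p)$ and all planes $H\subset\mathbb R^n$,
$$\operatorname{vol}_{n-2}(B_p^n\cap H^\perp)\ge\operatorname{vol}_{n-2}(B_p^n\cap H_n^\perp),$$
with equality exactly when $H\in\mathcal O_n$.

For $p\ne1$ I do not compute $n_0(p)$, and I do not know whether the restriction on $n$ is needed.

Theorem 1 rests on a comparison theorem on the unit circle $\mathbb T$. Put $\sigma(z)=(2-z-z^{-1})/4$, so that $\sigma(e^{i\theta})=\sin^2(\theta/2)$. For $\nu=\sum_{j=1}^nw_j\delta_{z_j}$ with $z_j\in\mathbb T$, let
$$U_\nu(z)=\sum_jw_j\,\sigma(z\bar z_j)^{p/2}=2^{-p}\sum_jw_j|z-z_j|^p .$$
Let $\nu_n$ be the uniform probability measure on the $n$th roots of unity. Integrals and norms on $\mathbb T$ refer to normalised arc length.

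**Theorem 3.** If $\nu$ is a probability measure supported on at most $n$ points of $\mathbb T$, then for every continuous convex $\Phi:[0,1]\to\mathbb R$,
$$\int_{\mathbb T}\Phi(U_\nu)\ge\int_{\mathbb T}\Phi(U_{\nu_n}).$$

Taking $\Phi(x)=(x-\max U_\nu)_++(\min U_\nu-x)_+$ gives
$$\min U_\nu\le U_{\nu_n}\le\max U_\nu.$$
So equally spaced points minimise $\max_{z\in\mathbb T}\sum_j|z-z_j|^p$ for all $0<p<2$. This optimality was conjectured in [BR] and was known for $0<p\le1$ [HKS; AN, Proposition 5].

Blaschke products are a classical tool in optimal quadrature, and they were applied to polarization in [ABE]. The function $\Theta$ below is the inner function with Clark measure $\nu$ [Cl]. A related extremal property of equally spaced points, for sums of Cauchy kernels, appears in [Be] and is not used here.

### Notation

The letters $c,C$ denote positive constants depending only on $p$. Every plane $H$ is the image of an isometry $\mathbb R^2\ni x\mapsto(\langle v_j,x\rangle)_{j=1}^n$. Write
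$$v_j=\sqrt{2\tau_j/n}\,\big(\cos\tfrac{\theta_j}2,\ \sin\tfrac{\theta_j}2\big),\qquad z_j=e^{i\theta_j},$$
with $\theta_j$ arbitrary if $v_j=0$. Then $\sum\tau_j=n$, and for $x=|x|(\cos\alpha,\sin\alpha)$,
$$\langle v_j,x\rangle^2=\frac{2|x|^2}{n}\,\tau_j\,\sigma(z\bar z_j),\qquad z=-e^{2i\alpha}.\tag{1}$$
A common rotation of the $v_j$ does not change $H$. Hence $H\in\mathcal O_n$ if all $\tau_j=1$ and the $z_j$ form a regular $n$-gon.

## 2. Proof of Theorem 3

Let $P_r(z)=(1-r^2)/|1-rz|^2$ be the Poisson kernel, $0<r<1$. Note that $(P_r*\nu_n)(z)=P_{r^n}(z^n)$.

**Lemma 4.** If $w_1,\dots,w_n$ are real numbers with sum $1$, then
$$\mathcal E_r(\nu):=\sum_{j,k}w_jw_kP_r(z_j\bar z_k)\ \ge\ \frac{1+r^n}{1-r^n}=\mathcal E_r(\nu_n).$$

*Proof.* Put $s=\sqrt r$, $q=s^n$ and $u=P_s*\nu$. Then $\int u=1$ and $\int u^2=\mathcal E_r(\nu)$. The Blaschke product
$$B(z)=\prod_j\frac{s-\bar z_jz}{1-s\bar z_jz}$$
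satisfies $\int B=q$, $\int B^2=q^2$ and $\int uB=\sum w_jB(sz_j)=0$. For $\varphi=1+q^2-2q\operatorname{Re}B$ we therefore have
$$\int u\varphi=1+q^2,\qquad\int\varphi^2=(1+q^2)(1-q^2).$$
The Cauchy–Schwarz inequality finishes the proof. ∎

For the rest of this section the $w_j$ are nonnegative.

**Lemma 5.** Let $u_j=(P_r*\nu)(z_j)$. Then
$$S:=\sum_j\frac{w_j}{u_j}\le\frac{1-r^n}{1+r^n}.$$

*Proof.* Write $1/u_j=u_j/u_j^2$, symmetrise, and apply Lemma 4 to the weights $w_j/(Su_j)$:
$$S=\sum_{j,k}w_jw_kP_r(z_j\bar z_k)\frac{u_j^{-2}+u_k^{-2}}2\ge\sum_{j,k}\frac{w_j}{u_j}\frac{w_k}{u_k}P_r(z_j\bar z_k)\ge S^2\,\frac{1+r^n}{1-r^n}.\qquad∎$$

Define
$$F(z)=\sum_jw_j\frac{z_j+z}{z_j-z},\qquad\Theta=\frac{F-1}{F+1}.$$
We have $F(0)=1$, $\operatorname{Re}F>0$ in the disc, and $\operatorname{Re}F=0$ on $\mathbb T$ away from the poles. So $\Theta$ is a finite Blaschke product with $\Theta(0)=0$.

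If $G\in C(\mathbb T)$ has harmonic extension $\widetilde G$, then $G\circ\Theta$ has harmonic extension $\widetilde G\circ\Theta$. Hence
$$\int G\circ\Theta=\int G,\qquad\int(G\circ\Theta)(P_r*\nu)=\sum_jw_j\widetilde G(\Theta(rz_j)).\tag{2}$$
The point of the next lemma is that the same $\Theta$ works for all $r$.

**Lemma 6.** Let $G(e^{i\theta})$ be continuous, even in $\theta$, and nondecreasing on $[0,\pi]$. Then for all $0<r<1$,
$$\int(G\circ\Theta)(P_r*\nu)\le\int G\,P_{r^n}.$$

*Proof.* Up to an additive constant, $G$ is a positive mixture of indicators of the arcs $\{e^{i\theta}:s\le|\theta|\le\pi\}$, $0<s<\pi$. Let $\omega$ be the harmonic measure of such an arc. By (2), it suffices to show
$$\sum_jw_j\,\omega(\Theta(rz_j))\le\omega(r^n).$$

The map $\zeta\mapsto(1+\zeta)/(1-\zeta)$ sends the disc to the right half-plane and the arc to $[-it,it]$, where $t=\cot(s/2)$. If it sends $\zeta$ to $x+iy$, then
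$$\omega(\zeta)=\frac1\pi\int_{-t}^t\frac{x\,d\xi}{x^2+(\xi-y)^2}\le\frac2\pi\arctan\frac tx,$$
with equality for $y=0$. The point $\Theta(rz_j)$ is sent to $F(rz_j)$, whose real part is $u_j$. By concavity of $\arctan$ on $[0,\infty)$ and Lemma 5,
$$\sum_jw_j\,\omega(\Theta(rz_j))\le\frac2\pi\arctan(tS)\le\frac2\pi\arctan\Big(t\,\frac{1-r^n}{1+r^n}\Big)=\omega(r^n).\qquad∎$$

*Proof of Theorem 3.* For $r=e^{-y}$ and $\lambda=\sinh^2(y/2)$ we have $P_r=\frac{\sinh y}{2(\lambda+\sigma)}$. Therefore
$$\frac{\sigma(z)}{\lambda+\sigma(z)}\,\frac{d\lambda}{\lambda}=\big(P_r(1)-P_r(z)\big)\,dy.\tag{3}$$
The standard formula $\sigma^{p/2}=\frac{\sin(\pi p/2)}{\pi}\int_0^\infty\frac{\sigma}{\lambda+\sigma}\lambda^{p/2}\frac{d\lambda}\lambda$ thus becomes
$$\sigma(z)^{p/2}=\int_0^\infty\big(P_{e^{-y}}(1)-P_{e^{-y}}(z)\big)\varrho(y)\,dy,\qquad\varrho(y)=\frac{\sin(\pi p/2)}\pi\sinh^p\frac y2.\tag{4}$$
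In particular $U_{\nu_n}(z)=g(z^n)$, where
$$g(\zeta)=\int_0^\infty\big(P_{e^{-y}}(1)-P_{e^{-ny}}(\zeta)\big)\varrho(y)\,dy .$$
The function $g(e^{i\theta})$ is continuous, even, and nondecreasing on $[0,\pi]$.

By approximation we may assume $\Phi\in C^1[0,1]$. Lemma 6 applies to $G=\Phi'(g)$. Together with (2), (4) and Fubini's theorem, it gives $\int(G\circ\Theta)\,U_\nu\ge\int Gg$. By convexity and (2),
$$\int\Phi(U_\nu)\ge\int\Phi(g\circ\Theta)+\int(G\circ\Theta)(U_\nu-g\circ\Theta)\ge\int\Phi(g)=\int\Phi(U_{\nu_n}).\qquad∎$$

## 3. Proof of Theorem 1

### Step 1: minimality

Put
$$W=\frac1n\sum_j\tau_j^{p/2},\qquad w_j=\frac{\tau_j^{p/2}}{nW},\qquad h^2=\frac1n\sum_j(\sqrt{\tau_j}-1)^2,$$
and $\nu=\sum w_j\delta_{z_j}$. By (1) and polar coordinates,
$$\operatorname{vol}_2(B_p^n\cap H)=\frac\pi2\,n^{1-2/p}\,W^{-2/p}\int U_\nu^{-2/p}.\tag{5}$$

For $x\ge0$ we have $1+\frac p2(x^2-1)-x^p\ge c(x-1)^2$. Indeed, the left side divided by $(x-1)^2$ is positive for $x\neq1$ and has positive limits at $1$ and $\infty$. Hence $1-W\ge ch^2$.

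Next, $0<U_\nu\le1$ and $U_{\nu_n}\ge\sigma*\nu_n=\frac12$. The function $x^{-2/p}-x^2$ is convex on $(0,1]$. Replace it near $0$ by a tangent line and apply Theorem 3 to obtain
$$\int U_\nu^{-2/p}-\int U_{\nu_n}^{-2/p}\ \ge\ Q:=\int U_\nu^2-\int U_{\nu_n}^2.$$
Also $Q\ge0$, again by Theorem 3. So (5) yields
$$\frac{\operatorname{vol}_2(B_p^n\cap H)}{\operatorname{vol}_2(B_p^n\cap H_n)}\ge1+c\,(h^2+Q).\tag{6}$$
This already proves that $H_n$ is a minimiser.

### Step 2: the angles

For a real measure $\mu$ of total mass $1$ supported on $\{z_1,\dots,z_n\}$, set
$$D_y(\mu)=\mathcal E_{e^{-y}}(\mu)-\mathcal E_{e^{-y}}(\nu_n)=2\sum_{l\ge1}e^{-ly}\big(|\hat\mu(l)|^2-|\hat\nu_n(l)|^2\big).$$
By Lemma 4, $D_y(\mu)\ge0$. By (4), the $l$th Fourier coefficient of $\sigma^{p/2}$ is $-\int_0^\infty e^{-ly}\varrho(y)\,dy$ for $l\ge1$. Since $\varrho(y)\ge cy^p$, Parseval's identity gives
$$Q=\int_0^\infty D_y(\nu)\,(\varrho*\varrho)(y)\,dy\ge c\int_0^\infty D_y(\nu)\,y^{2p+1}dy.\tag{7}$$

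After sign changes and a permutation of coordinates, we may assume $0\le\theta_1\le\dots\le\theta_n<2\pi$. Write
$$\theta_j=\theta_0+\frac{2\pi j}n+b_j,\qquad\sum_jb_j=0,\qquad b^2=\frac1n\sum_jb_j^2,$$
and let $\nu'=\frac1n\sum\delta_{z_j}$. We claim that there is an absolute constant $C_0\ge1$ such that
$$\int_0^\infty D_y(\nu')\,y\,dy=b^2,\qquad D_y(\nu')\le\frac{C_0\,n\,b^2}{y}\quad(0<y\le1).\tag{8}$$
The identity is a form of Watson's formula [Wa]. We prove both statements together.

Extend $b_j$ periodically in $j$ and put $x_k=2\pi k/n$. Let $g$ be $2\pi$-periodic and differentiable on $(0,2\pi)$. The difference between $n^{-2}\sum_{i,j}g(\theta_i-\theta_j)$ and the same sum for equally spaced points is
$$\frac1{n^2}\sum_{k=1}^{n-1}\sum_{j=1}^n\Big[g(x_k+b_{j+k}-b_j)-g(x_k)-g'(x_k)(b_{j+k}-b_j)\Big],\tag{9}$$
because the linear terms sum to zero. All arguments of $g$ in (9) lie in $[0,2\pi]$.

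First take $g(\theta)=2\sum_{l\ge1}l^{-2}\cos l\theta$, which equals $\frac{\pi^2}3-\pi\theta+\frac{\theta^2}2$ on $[0,2\pi]$. Each bracket is $\frac12(b_{j+k}-b_j)^2$, so (9) equals $b^2$. This is the identity in (8).

Now take $g(\theta)=\sinh y/(\cosh y-\cos\theta)$ with $y\le1$. Direct differentiation gives
$$|g^{(i)}(\theta)|\le Cy^{-1}\operatorname{dist}(\theta,2\pi\mathbb Z)^{-i},\qquad i=0,1,2.$$
Let $d_k=\operatorname{dist}(x_k,2\pi\mathbb Z)$. Each bracket is at most $Cy^{-1}d_k^{-2}(b_{j+k}-b_j)^2$: use Taylor's formula if $|b_{j+k}-b_j|\le d_k/2$, and bound the three terms separately otherwise. Since $\sum_kd_k^{-2}\le Cn^2$ and $\sum_j(b_{j+k}-b_j)^2\le4nb^2$, the inequality in (8) follows.

Put $y_0=1/(2C_0n)$ and $R(\mu)=\int_{y_0}^\infty D_y(\mu)\,y\,dy$. By (7) and (8),
$$R(\nu')\ge b^2/2,\qquad R(\nu)\le Cn^{2p}Q.\tag{10}$$

### Step 3: the weights

We have $R(\mu)=N(\mu)-N(\nu_n)$, where $N$ is a quadratic form with $0\le N(\mu)\le2\sum_{l\ge1}l^{-2}|\hat\mu(l)|^2$. Lemma 4 allows signed weights, so $R(2\nu-\nu')\ge0$. The parallelogram law then gives
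$$R(\nu')\le2R(\nu)+2N(\nu-\nu')\le2R(\nu)+C\Big(\sum_j|w_j-\tfrac1n|\Big)^2.$$
Moreover,
$$\sum_j|w_j-\tfrac1n|\le\frac2n\sum_j|\tau_j^{p/2}-1|\le\frac2n\sum_j|\tau_j-1|\le4h,$$
where the last step is Cauchy–Schwarz. With (10) we get $b^2\le C(n^{2p}Q+h^2)$.

The vectors $v_j^0$ of length $\sqrt{2/n}$ and argument $\theta_0/2+\pi j/n$ parametrise $H_n$ isometrically. Hence
$$d(H)^2\le4\sum_j|v_j-v_j^0|^2\le C(h^2+b^2)\le Cn^{2p}(h^2+Q).$$
Together with (6), this proves the inequality of Theorem 1.

### Step 4: optimality

Let $n=2m\ge4$. Take all $\tau_j=1$ and $\theta_j=\theta_{j+m}=2\pi j/m$ for $j\le m$, so that $\nu=\nu_m$.

The functions $U_{\nu_m}$ and $U_{\nu_n}$ have the same mean and take values in $[\frac12,1]$. By (4), the Fourier coefficients of $\sigma^{p/2}$ are $O(l^{-1-p})$, so both variances are $O(n^{-2-2p})$. By (5) and Taylor's formula, the ratio of areas is $1+O(n^{-2-2p})$.

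On the other hand, $\Pi_H$ annihilates the $m$ orthonormal vectors $(\mathbf e_j-\mathbf e_{j+m})/\sqrt2$. For any $H'\in\mathcal O_n$, their projections onto $H'$ have length at least $2n^{-1/2}\sin\frac\pi{2n}$. Thus $d(H)^2\ge2/n^2$, and the order $n^{-2p}$ cannot be improved.

Finally, let $S_1,\dots,S_n$ be independent positive $p/2$-stable variables, so that $e^{-|t|^p}=\mathbb Ee^{-S_jt^2}$. Integrating $e^{-\|x\|_p^p}$ over $H$ and using the Cauchy–Binet formula gives
$$\operatorname{vol}_2(B_p^n\cap H)=c\,\mathbb E\Big(\sum_{i<j}S_iS_j\det(v_i,v_j)^2\Big)^{-1/2}.$$
Near $H_n$ no determinant vanishes, so this is a smooth function of $H$. For fixed $n$ the deficit is therefore $O(d(H)^2)$, and the exponent $2$ cannot be lowered. ∎

## 4. Codimension two: the cross-polytope

For any $0<p<2$ define $\phi$ on $[0,\infty)$ by
$$\phi(x^2)=\frac{\int_{\mathbb R}e^{ixy-|y|^p}dy}{\int_{\mathbb R}e^{-|y|^p}dy}.$$
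We use the Fourier formula for sections, as in [MP]. We have
$$\Gamma\big(1+\tfrac{n-2}p\big)\operatorname{vol}_{n-2}(B_p^n\cap H^\perp)=\int_{H^\perp}e^{-\|y\|_p^p}dy.$$
By Fourier inversion, this is a constant multiple of $\int_{\mathbb R^2}\prod_j\phi(\langle v_j,x\rangle^2)\,dx$. So by (1), up to a factor depending only on $n$ and $p$, the volume equals
$$I(H)=\int_0^\infty\!\!\int_{\mathbb T}\prod_j\phi\big(T\tau_j\sigma(z\bar z_j)\big)\,dT.\tag{11}$$

*Proof of Theorem 2 for $p=1$.* Here $\phi(t)=1/(1+t)$. We minimise the inner integral in (11) for each $T>0$. Put
$$s_j=\sqrt{1+T\tau_j},\qquad r_j=\frac{s_j-1}{s_j+1},\qquad q=\prod_jr_j.$$
Then $1+T\tau_j\sigma(z)=\frac14(s_j+1)^2|1-r_jz|^2$ on $\mathbb T$. Let
$$A(z)=\prod_j(1-r_j\bar z_jz),\qquad B(z)=\frac{\prod_j(r_j-\bar z_jz)}{A(z)}.$$
On $\mathbb T$ we have $|B|=1$ and $B/\bar A=\prod_j(-\bar z_jz)/A$, and the latter function has mean zero. Hence
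$$\int(1-qB)/\bar A=1,\qquad\int|1-qB|^2=1-q^2.$$
By Cauchy–Schwarz, $\int|A|^{-2}\ge1/(1-q^2)$. Equivalently,
$$\int_{\mathbb T}\prod_j\frac1{1+T\tau_j\sigma(z\bar z_j)}\ge\frac{4^n}{\prod_j(s_j+1)^2-\prod_j(s_j-1)^2}.\tag{12}$$

In terms of the elementary symmetric polynomials $e_k$ of the $s_j$, the denominator is
$$4(e_n+e_{n-2}+\cdots)(e_{n-1}+e_{n-3}+\cdots).$$
By Maclaurin's inequality and $\sum s_j^2=n(1+T)$,
$$e_k\le\binom nk\Big(\frac1n\sum_js_j\Big)^k\le\binom nk(1+T)^{k/2}.$$
So the right side of (12) is smallest exactly when all $\tau_j=1$.

In that case all $r_j$ equal some $r\in(0,1)$. Equality holds in (12) if and only if the polynomial $A(1-qB)$ is constant. Its coefficient of $z^k$ is
$$(-1)^k(r^k-r^{2n-k})\,e_k(\bar z_1,\dots,\bar z_n).$$
So equality holds exactly when $e_k(z_1,\dots,z_n)=0$ for $1\le k<n$, that is, when the $z_j$ form a regular $n$-gon. ∎

## 5. Codimension two: $p\ne1$

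Throughout this section $n$ is sufficiently large in terms of $p$.

The density proportional to $e^{-|y|^p}$ is a Gaussian mixture (see [ENT]). Hence $\phi(t)=\mathbb Ee^{-tV}$ for a nonconstant random variable $V>0$ with all moments finite. Also $\phi(t)=O(t^{-1/2})$, because $e^{-|y|^p}$ has bounded variation. So $\psi=-\log\phi$ is smooth on $[0,\infty)$ and satisfies
$$\psi(0)=0,\qquad\psi'>0>\psi'',\qquad\psi(t)\ge c\log(1+t).$$
In particular, $\psi$ is not a polynomial.

Let
$$K_T(\theta)=\psi\big(T\sin^2\tfrac\theta2\big)=\sum_{l\in\mathbb Z}a_l(T)e^{il\theta},\qquad F_T(\theta)=\sum_{j=1}^nK_T\big(\theta-\tfrac{2\pi j}n\big).$$
Then
$$F_T\ge\tfrac n2\psi(T),\qquad|F_T-na_0(T)|\le2\psi(T),\qquad|F_T'|\le CnT.\tag{13}$$
The first bound follows from concavity of $\psi$, the second from the fact that $K_T$ has total variation $2\psi(T)$, and the third from $\psi'\le\psi'(0)$.

For $T_0>0$ define
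$$\epsilon_n=\int_0^\infty e^{-\min F_T}\|F_T'\|_2^2\,dT,\qquad\Lambda_n=\min_{1\le l\le n/2}\int_0^{T_0}e^{-na_0(T)}a_l(T)^2\,dT.$$
Moving the points away from a regular polygon can lower $I$ by an amount controlled by $\epsilon_n$, and it raises $I$ by an amount controlled by $\Lambda_n$. The second effect dominates.

**Lemma 7.** There is $T_0=T_0(p)$ such that $\Lambda_n>0$ and $\epsilon_n\le n^{-10}\Lambda_n$ for all large $n$.

### Proof of Theorem 2, given Lemma 7

Put
$$\Delta^2=\sum_j(\tau_j-1)^2,\qquad\delta=\max_{1\le l\le n/2}\Big|\sum_jz_j^l\Big|.$$
Rotate the $z_j$ so that $\prod(z-z_j)$ has constant term $-1$. We claim that
$$\operatorname{dist}\big(\theta_j,\tfrac{2\pi}n\mathbb Z\big)\le2\delta\quad\text{for all }j.\tag{14}$$
This is trivial if $\delta>1$. If $\delta\le1$, Newton's identities give, by induction, $|e_l(z_1,\dots,z_n)|\le\delta$ for $1\le l\le n/2$. Since $|z_j|=1$, we have $|e_{n-l}|=|e_l|$. Evaluating the polynomial at $z_j$ gives $|z_j^n-1|\le n\delta$, and (14) follows. The same argument shows that the $z_j$ form a regular $n$-gon if $\delta=0$.

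Let
$$f_T=\sum_jK_{\tau_jT}(\cdot-\theta_j),\qquad g_T=\sum_jK_T(\cdot-\theta_j),\qquad\chi(x)=e^{-x}-1+x\ge0.$$
Write $\iint$ for integration over $(0,\infty)\times\mathbb T$. By (11),
$$I(H)-I(H_n)=\iint e^{-F}(F-f)+\iint e^{-F}\chi(f-F).\tag{15}$$

**The linear term.** Let $L_T=T\partial_TK_T$, so that $0\le L_T\le\psi(T)$. By concavity of $\psi$,
$$f_T=g_T+\sum_j(\tau_j-1)L_T(\cdot-\theta_j)-R_T,\qquad R_T\ge0.$$
For $T\le1/n$ we have $\tau_jT\le1$ and $F_T\le C$. Since $\psi''\le-c$ on $[0,1]$, for such $T$
$$R_T(\theta)\ge cT^2\sum_j(\tau_j-1)^2\sin^4\tfrac{\theta-\theta_j}2.$$
Thus $\iint e^{-F}R\ge cn^{-3}\Delta^2$.

The functions
$$X(s)=\iint e^{-F_T}K_T(\cdot-s),\qquad Y(s)=\iint e^{-F_T}L_T(\cdot-s)$$
are even and $2\pi/n$-periodic. By periodicity, $X(s)=\frac1n\iint e^{-F_T}F_T(\cdot-s)$. Integration by parts in $\theta$, Cauchy–Schwarz and (13) give
$$|X''|\le\epsilon_n/n,\qquad|Y'|\le C\sqrt{\epsilon_n}.$$
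Using $X'(0)=0$, $\sum(\tau_j-1)=0$ and (14), we obtain
$$\begin{aligned}\iint e^{-F}(F-f)&=\iint e^{-F}R-\sum_j\big(X(\theta_j)-X(0)\big)-\sum_j(\tau_j-1)\big(Y(\theta_j)-Y(0)\big)\\&\ge cn^{-3}\Delta^2-2\epsilon_n\delta^2-C\sqrt{n\epsilon_n}\,\Delta\delta.\end{aligned}$$

**The convex term.** For $T\le T_0$ we have $|f_T-F_T|\le Cn$, so $\chi(f_T-F_T)\ge\frac cn(f_T-F_T)^2$. In the same range,
$$e^{-F_T}\ge ce^{-na_0(T)},\qquad|f_T-g_T|\le C\sqrt n\,\Delta.$$
If $l$ attains the maximum defining $\delta$, then the $l$th Fourier coefficient of $g_T-F_T$ has modulus $|a_l(T)|\delta$. Hence
$$\|f_T-F_T\|_2^2\ge\tfrac12a_l(T)^2\delta^2-Cn\Delta^2,$$
and so
$$\iint e^{-F}\chi(f-F)\ge cn^{-1}\Lambda_n\delta^2-C\Delta^2.$$
The left side is nonnegative, so it is also at least $n^{-4}$ times the right side.

Substituting both estimates in (15) gives
$$I(H)-I(H_n)\ge(cn^{-3}-Cn^{-4})\Delta^2+(cn^{-5}\Lambda_n-2\epsilon_n)\delta^2-C\sqrt{n\epsilon_n}\,\Delta\delta.$$
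By Lemma 7, this quadratic form in $(\Delta,\delta)$ is positive definite for large $n$. So $I(H)>I(H_n)$ unless $\Delta=\delta=0$, in which case $H\in\mathcal O_n$. ∎

### Proof of Lemma 7

We have $\|F_T'\|_2^2=2n^4\sum_{l\ge1}l^2a_{ln}(T)^2$. By (13), for every $0<T_1\le T_0$,
$$\epsilon_n\le Cn^4\int_0^{T_1}e^{-na_0}\sum_{l\ge1}l^2a_{ln}^2\,dT+Cn^2e^{-n\psi(T_1)/4},\tag{16}$$
where $C$ depends only on $p$ and $T_0$.

**Case $1<p<2$.** Now $\phi$ extends to an entire function of finite order. Since $\psi$ is not a polynomial, Hadamard's theorem shows that $\phi$ has zeros. They lie off $[0,\infty)$ and are symmetric under conjugation.

For a zero $\zeta$ and $T>0$, let $r=r_\zeta(T)$ be the solution of $T\sigma(r)=\zeta$ with $0<|r|<1$. It is real-analytic in $T$, and $|r|\le T/|\zeta|$. Moreover,
$$1-\frac{T\sigma(z)}\zeta=\frac{(1-rz)(1-r/z)}{(1-r)^2}.$$
The identities $(1-r)^2/r=-4\zeta/T$ and $(1+r)^2/r=4(T-\zeta)/T$ give
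$$|r|+\frac1{|r|}=\frac{2(|T-\zeta|+|\zeta|)}T,\qquad\cos\arg r=\frac{|T-\zeta|-|\zeta|}T.\tag{17}$$

The function $\rho(T)=\max_\zeta|r_\zeta(T)|$ is continuous, takes values in $(0,1)$, and tends to $0$ as $T\to0$. Also $a_0\ge\psi/2\to\infty$ as $T\to\infty$. So $e^{-a_0}\rho^2$ attains its maximum $\kappa>0$ at some $T_*$. Choose $T_0>T_*$ with $e^{-\psi(T_0)/4}\le\kappa$, and put $\varepsilon=\sqrt\kappa/2<\rho(T_*)$.

Divide $\phi$ by the factors $1-t/\zeta$ with $|\zeta|\le T_0/\varepsilon$, counted with multiplicity. The quotient has a holomorphic logarithm near that closed disc. Cauchy's estimate on $\varepsilon\le|z|\le1/\varepsilon$ then gives, uniformly for $T\le T_0$ and $l\ge1$,
$$a_l(T)=\frac1l\sum_{|\zeta|\le T_0/\varepsilon}r_\zeta(T)^l+O(\varepsilon^l).\tag{18}$$
By (16) with $T_1=T_0$, it follows that $\epsilon_n\le Cn^4\kappa^n$.

For the lower bound on $\Lambda_n$, note that $e^{-a_0}\rho>\kappa$ at $T_*$. Choose $\kappa'>\kappa$ and a nondegenerate compact interval $J\subset(0,T_0)$ on which $e^{-a_0}\rho\ge\kappa'$ and $\rho>\varepsilon$.

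By (17), two of the analytic functions $|r_\zeta|$ coincide identically only if the zeros are equal or conjugate. After shrinking $J$, a single set $\{\zeta,\bar\zeta\}$ therefore strictly dominates in (18). Hence, uniformly on $J$ as $l\to\infty$,
$$l\,a_l(T)=\rho(T)^l\big(M\cos(l\vartheta(T))+o(1)\big),$$
where $M$ is a positive integer and $\vartheta=\arg r_\zeta$.

By (17), $\vartheta$ is either identically zero or analytic and nonconstant. In both cases $\liminf_l\int_J\cos^2(l\vartheta)\,dT>0$. Also, no $a_l$ vanishes identically on $J$. Indeed, $a_l$ is analytic on $[0,\infty)$, the $l$th Fourier coefficient of $\sigma^k$ is nonzero for every $k\ge l$, and $\psi$ is not a polynomial. Consequently
$$\int_J\big(l\,a_l\,\rho^{-l}\big)^2dT\ge c\qquad\text{for all }l\ge1.$$
For $l\le n/2$ we have $e^{-na_0}\rho^{2l}\ge(\kappa')^n$ on $J$. So $\Lambda_n\ge cn^{-2}(\kappa')^n$, which proves the lemma in this case.

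**Case $0<p<1$.** Take $T_0=1$. Let $\gamma$ be the positive $p$-stable density, so that $e^{-|y|^p}=\int_0^\infty e^{-s|y|}\gamma(s)\,ds$. Extended by zero, $\gamma$ is smooth on $\mathbb R$, and $-\log\gamma(s)\sim cs^{-p/(1-p)}$ as $s\downarrow0$ [Zo, Chapter 2]. Taking Fourier transforms gives
$$\phi(t)=c\int_0^\infty\frac{\gamma(\sqrt u)}{u+t}\,du.$$
Thus $\psi$ extends to $\mathbb C\setminus(-\infty,0]$, with $0<\operatorname{Im}\psi<\pi$ in the upper half-plane. The Nevanlinna representation [SSV, Chapter 6] gives
$$\psi(t)=\int_0^\infty\frac t{\lambda+t}\,\eta(\lambda)\frac{d\lambda}\lambda,\qquad\eta(\lambda)=\frac1\pi\operatorname{Im}\psi(-\lambda+i0)\in[0,1].$$

By the Plemelj formula, $\phi(-\lambda+i0)$ has imaginary part $-c\pi\gamma(\sqrt\lambda)$ and tends to $\phi(0)=1$ as $\lambda\downarrow0$. Hence $\eta(\lambda)\sim c\gamma(\sqrt\lambda)$. With $\beta=p/(2-2p)$, this yields
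$$\eta(\lambda)\le C\lambda e^{-c\lambda^{-\beta}}\ \text{ for all }\lambda>0,\qquad\eta(\lambda)\ge e^{-C\lambda^{-\beta}}\ \text{ for small }\lambda.\tag{19}$$
By (3), for $l\ge1$,
$$-a_l(T)=\int_0^\infty e^{-ly}\,\eta\big(T\sinh^2\tfrac y2\big)\,dy.\tag{20}$$
So $|a_l|$ decreases in $l$, and the minimum defining $\Lambda_n$ is attained at $l=\lfloor n/2\rfloor$.

Put $\xi=n^{-1/(1+3\beta)}$. Then $n\xi=\xi^{-3\beta}$ is a positive power of $n$. Restricting the integrals to $T,y\in[\xi,2\xi]$ and using (19), (20) and $a_0(T)\le CT$, we get
$$\Lambda_n\ge e^{-C_1n\xi}$$
for some $C_1=C_1(p)$.

Fix $M$ so large that $\psi(M\xi)/4\ge2C_1\xi$ for large $n$. By (19), we can then fix $\varepsilon>0$ so small that
$$\eta\big(T\sinh^2\tfrac y2\big)\le Cy^2e^{-C_1n\xi}\qquad\text{for }T\le M\xi,\ y\le\varepsilon\xi.$$
Splitting (20) at $y=\varepsilon\xi$ gives, for $T\le M\xi$ and $l\ge1$,
$$|a_{ln}(T)|\le e^{-l\varepsilon n\xi/2}\,|a_{\lfloor n/2\rfloor}(T)|+Cl^{-3}e^{-C_1n\xi}.$$
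Now (16) with $T_1=M\xi$ yields
$$\epsilon_n\le Cn^4\big(e^{-\varepsilon n\xi}\Lambda_n+e^{-2C_1n\xi}\big)\le Cn^4\big(e^{-\varepsilon n\xi}+e^{-C_1n\xi}\big)\Lambda_n.$$
This is at most $n^{-10}\Lambda_n$ for large $n$. ∎

## References

- [ABE] G. Ambrus, K. Ball, T. Erdélyi, *Chebyshev constants for the unit circle*, Bull. London Math. Soc. 45 (2013), 236–248.
- [AN] G. Ambrus, S. Nietert, *Polarization, sign sequences and isotropic vector systems*, arXiv:1904.10360.
- [Ba] F. Barthe, *Mesures unimodales et sections des boules $B_p^n$*, C. R. Acad. Sci. Paris 321 (1995).
- [Be] E. Bezrukov, *Proof of the generalized Chui conjecture*, arXiv:2609.03134.
- [BE] S. Brazitikos, A. Eskenazis, *The dimension-free threshold for maximal sections of $\ell_p$*, arXiv:2611.07619.
- [BR] N. Bosuwan, P. Ruengrot, *Constant Riesz potentials on a circle in a plane with an application to polarization optimality problems*, ScienceAsia 43 (2017), 267–274.
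- [Ca] A. Caetano, *Weyl numbers in sequence spaces and sections of unit balls*, J. Funct. Anal. 106 (1992).
- [Cl] D. N. Clark, *One dimensional perturbations of restricted shifts*, J. Analyse Math. 25 (1972).
- [CNT] G. Chasapis, P. Nayar, T. Tkocz, *Slicing $\ell_p$-balls reloaded: stability, planar sections in $\ell_1$*, Ann. Probab. 50 (2022), 2344–2372.
- [ENT] A. Eskenazis, P. Nayar, T. Tkocz, *Gaussian mixtures: entropy and geometric inequalities*, Ann. Probab. 46 (2018), 2908–2945.
- [HKS] D. Hardin, A. Kendall, E. Saff, *Polarization optimality of equally spaced points on the circle for discrete potentials*, Discrete Comput. Geom. 50 (2013), 236–243.
- [Ko] A. Koldobsky, *An application of the Fourier transform to sections of star bodies*, Israel J. Math. 106 (1998).
- [MC] *Maximal sections of the cube*, arXiv:2611.30144.
- [MP] M. Meyer, A. Pajor, *Sections of the unit ball of $\ell_p^n$*, J. Funct. Anal. 80 (1988).
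- [SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012.
- [Wa] G. S. Watson, *Goodness-of-fit tests on a circle*, Biometrika 48 (1961).
- [Zo] V. M. Zolotarev, *One-dimensional Stable Distributions*, Amer. Math. Soc., 1986.
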